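\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\DeclareMathOperator{\dist}{dist}

\title{Weighted containers and the number of error correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Sapozhenko's problem of counting the $t$ error correcting codes of length $n$ over a fixed alphabet. Let $A$ be the largest size of such a code and let $H$ be the Hamming bound. We:
\begin{itemize}
\item[(i)] Show that for $t=o(n)$ there are at most $(1+H/A)^{(2+o(1))A}$ such codes, and that $2$ can be replaced by $1$ if $t=n^{o(1)}$ or $A\geq H/n^{0.49}$. This strengthens the bound $2^{(1+o(1))H}$ of Balogh, Treglown and Wagner and of Dong, Mani and Zhao;
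\item[(ii)] Determine asymptotically the logarithm of the number of binary $t$ error correcting codes of size $m$, for every fixed $t$ and every $m=o(A)$, and also for slowly growing $t$;
\item[(iii)] Disprove the conjecture of Dong, Mani and Zhao that the number of codes is at most exponential in the size of the largest one. It fails for every alphabet and every relative distance.
\end{itemize}
The upper bounds come from a new family of supersaturation results for the Hamming space.
\end{abstract}

\section{Introduction}
A graph with independence number $\alpha$ has at least $2^\alpha$ independent sets, and many enumeration problems ask how far this bound is from the truth. Codes give a natural example. Join two words of $[q]^n$ if they differ in at most $2t$ positions. The independent sets of this graph are the \emph{$t$ error correcting codes}, and Sapozhenko~\cite{sap} asked for their number $N$. What makes the question awkward is that the independence number $A$ is unknown for almost all parameters.

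The main tool for such problems is the graph container method of Kleitman and Winston~\cite{kw}; see Samotij~\cite{sam} for a survey. Balogh, Treglown and Wagner~\cite{btw} used it to prove that $N\leq 2^{(1+o(1))H}$ when $q=2$ and $t=o(n^{1/3}/\log^{2/3}n)$, where $H\geq A$ is the Hamming bound. Dong, Mani and Zhao~\cite{dmz} extended this to every fixed $q$ and essentially every $t$. They conjectured that $N=2^{O(A)}$ as long as the relative distance is bounded away from $1-1/q$ from below.

In Section~\ref{sec:all} we prove that
$$N\leq (1+H/A)^{(2+o(1))A}$$
whenever $t=o(n)$, with $1$ in place of $2$ if $t=n^{o(1)}$ or if $A$ is not much smaller than $H$ (Theorem~\ref{thm:all}). The ratio $H/A$ therefore enters $\log N$ only through its logarithm. It follows that the earlier bound is tight precisely when $A\sim H$, and that for binary codes the conjecture holds up to a factor $O(t\log 2t)$ in the exponent. In Section~\ref{sec:size} we count codes of a given size, and here our upper and lower bounds match (Theorem~\ref{thm:size}). Finally, in Section~\ref{sec:conj} we show that the conjecture is false (Theorem~\ref{thm:false}) and discuss what remains open.

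Our upper bounds have two ingredients. The first is a weighted container lemma (Section~\ref{sec:cont}), which is efficient enough to give sharp constants. The second is a supersaturation result for each scale $r=1,\dots,t$. Pairs of words that are very close together are the obstacle to strong supersaturation, and we use Krawtchouk polynomials to show that a set with many such pairs also has many pairs at distance exactly $2r$.

\section{Notation and preliminaries}
Throughout, $q\geq2$ is fixed, implied constants may depend on $q$, and logarithms are natural. Asymptotic statements refer to $n\to\infty$, and $t=t(n)\geq 1$. We write $\dist(x,y)$ for the Hamming distance on $[q]^n$ and $B(x,k)$ for the ball of radius $k$ about $x$. A sphere and a ball of radius $k$ have sizes
$$v_k:=\binom nk(q-1)^k\qquad\text{and}\qquad V_k:=v_0+\dots+v_k.$$
A \emph{code of distance $d$} is a subset of $[q]^n$ whose distinct elements are at distance at least $d$. Let $A(n,d)$ be the largest size of such a code and $N(n,d)$ the number of such codes. Set
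$$A:=A(n,2t+1),\qquad N:=N(n,2t+1),\qquad H:=q^n/V_t.$$
Let $G$ be the graph on $[q]^n$ in which $x$ and $y$ are adjacent if $1\leq\dist(x,y)\leq2t$. For a graph $F$, we write $\Delta(F)$ for its maximum degree and $Z_F(\lambda):=\sum_I\lambda^{|I|}$, where the sum is over its independent sets.

\begin{fact}\label{f:vol}
For $1\leq k\leq n$ we have $(n/k)^k\leq V_k\leq(eqn/k)^k$. If $k\leq n/2$ then $V_{k-1}\leq(2k/n)V_k$.
\end{fact}

The next two facts are convenient forms of the BCH and Elias bounds.

\begin{fact}\label{f:bch}
If $p\geq q$ is prime then $H/A\leq(p^2tn^{1-2/p})^t$. In particular, $H/A\leq(4t)^t$ when $q=2$.
\end{fact}
\begin{proof}
View $[q]$ as a subset of $\mathbb F_p$, and take distinct elements $\alpha_1,\dots,\alpha_n$ of a field of characteristic $p$ and order at most $pn$. Put $s_j(x):=\sum_ix_i\alpha_i^j$. By Vandermonde's determinant, the words with given values of $s_0,\dots,s_{2t-1}$ form a code of distance $2t+1$. Since $s_0\in\mathbb F_p$ and $s_{pj}=s_j^p$, this partitions $[q]^n$ into at most $p(pn)^{2t-\lceil2t/p\rceil}\leq p^{2t}n^{2t-2t/p}$ codes. Now use $V_t\geq(n/t)^t$.
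\end{proof}

\begin{fact}\label{f:elias}
If $10\sqrt n\leq t=o(n)$ and $n$ is large, then $H/A\geq(n/t)^{t^2/(10n)}\geq n$.
\end{fact}
\begin{proof}
Let $\theta:=1-1/q$. The Elias bound~\cite[Theorem 5.2.11]{vl} states that
$$A(n,d)\leq\frac{\theta nd}{R^2-2\theta nR+\theta nd}\cdot\frac{q^n}{V_R}$$
for every positive integer $R\leq\theta n$ for which the first denominator is positive. Take $d=2t+1$ and $R=t+s$, where $s:=\lfloor t^2/(4n)\rfloor\geq\max\{25,t^2/(5n)\}$. The denominator is at least $t^2-2sn\geq t^2/2$. So Fact~\ref{f:vol} gives $A/H\leq(6n/t)(4t/n)^s\leq(t/n)^{s/2}$, which proves the first inequality. For the second, consider $t\leq n^{0.9}$ and $t>n^{0.9}$ separately.
\end{proof}

Zykov~\cite{zyk} proved that, among $K_{\alpha+1}$-free graphs of a given order, the Tur\'an graph has the most cliques of each size. Taking complements and applying the AM--GM inequality gives the following.

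\begin{fact}\label{f:zyk}
A graph with at most $M$ vertices and independence number at most $\alpha\in\mathbb N$ has at most $(1+M/\alpha)^\alpha$ independent sets.
\end{fact}

\section{A weighted graph container lemma}\label{sec:cont}
The Kleitman--Winston algorithm repeatedly takes a vertex of maximum degree and asks whether it lies in the independent set. We keep this step, but analyse it by induction rather than by counting the possible outputs. The resulting lemma compares a graph with a single small induced subgraph, which makes it easy to iterate.

\begin{lemma}\label{lem:kw}
Let $a,b\geq1$ and $\lambda>0$. Let $F$ be a graph on at most $M$ vertices such that
$$|S|\leq a+b\,\Delta(F[S])\qquad\text{for every non-empty }S\subseteq V(F).$$
Set $u:=\log(1+\lambda M/b)$. Then there is a set $S\subseteq V(F)$ with $|S|\leq a$ and
$$\log Z_F(\lambda)\leq\log Z_{F[S]}(\lambda)+\lambda+b(u+u^2/2).$$
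\end{lemma}
\begin{proof}
For real $s\geq a-1$ define
$$D(s):=\max\Big\{0,\frac{s-a}b\Big\},\qquad\gamma(s):=\frac{\log(1+\lambda D(s))}{D(s)},\qquad\phi(s):=\int_{a-1}^s\gamma(y)\,dy,$$
where $\gamma(s):=\lambda$ if $D(s)=0$. Note that $\gamma$ is positive and non-increasing. Let $Z^*$ be the maximum of $Z_{F[S]}(\lambda)$ over all $S$ with $|S|\leq a$. We show by induction on $|S|$ that
\begin{equation}\label{eq:ind}
Z_{F[S]}(\lambda)\leq Z^*e^{\phi(s)}\qquad\text{whenever }s\geq\max\{|S|,a-1\}.
\end{equation}
This is clear if $|S|\leq a$. Otherwise we may assume that $s=|S|$, and we write $D:=D(s)$ and $\gamma:=\gamma(s)$. Choose a vertex of degree at least $D$ in $F[S]$, and split the independent sets according to whether they contain it. As $b\geq1$ we have $s-1-D\geq a-1$. The induction hypothesis and the monotonicity of $\gamma(\cdot)$ therefore give
$$Z_{F[S]}(\lambda)\leq Z^*\big(e^{\phi(s-1)}+\lambda e^{\phi(s-1-D)}\big)\leq Z^*e^{\phi(s)}e^{-\gamma}\big(1+\lambda e^{-D\gamma}\big).$$
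Since $\log(1+z)\geq z/(1+z)$, we have $\lambda e^{-D\gamma}=\lambda/(1+\lambda D)\leq\gamma$, and (\ref{eq:ind}) follows. Finally, as $\log(1+z)\leq z$,
$$\phi(a+M)=\lambda+b\int_0^{\lambda M/b}\frac{\log(1+z)}z\,dz\leq\lambda+b\int_0^{\lambda M/b}\frac{1+\log(1+z)}{1+z}\,dz=\lambda+b(u+u^2/2).$$
Applying (\ref{eq:ind}) with $S=V(F)$ and $s=a+M$ completes the proof.
\end{proof}

\section{The number of $t$ error correcting codes}\label{sec:all}
Dong, Mani and Zhao~\cite[Theorem 1.1]{dmz}, extending~\cite[Theorem 5.1]{btw}, proved that $N\leq2^{(1+o(1))H}$ for $t\leq10\sqrt n$. For larger $t$ they deduced $N=2^{o(H)}$ from the Elias bound and the trivial estimate $\log N=O(nA)$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:all}
Let $t=o(n)$. Then:
\begin{itemize}
\item[(i)] $N\leq(1+H/A)^A\exp\big(O(Ht\log^2n/n)\big)$;
\item[(ii)] $N\leq(1+H/A)^{(2+o(1))A}$;
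\item[(iii)] If $t=n^{o(1)}$ or $H/A\leq\sqrt n/\log^4n$, then $N\leq(1+H/A)^{(1+o(1))A}$.
\end{itemize}
\end{theorem}

The function $x\log_2(1+1/x)$ increases strictly from $0$ to $1$ on $(0,1]$. So (ii) and (iii) contain the bound $N\leq 2^{(1+o(1))H}$. Together with $N\geq2^A$ and Fact~\ref{f:bch}, they also give the following.

\begin{corollary}\label{cor}
Let $t=o(n)$. Then $N=2^{(1+o(1))H}$ if and only if $A\sim H$, and $N=2^{o(H)}$ if and only if $A=o(H)$. If $q=2$ then $\log N=O(At\log2t)$.
\end{corollary}

As another example, Yekhanin~\cite{yek} recently showed that $H/A\leq\exp(O(\sqrt{\log n}))$ for $t=2$ and every $q$. In this case Theorem~\ref{thm:all} yields $\log N=O(A\sqrt{\log n})$.

\subsection{Supersaturation}
We will deduce Theorem~\ref{thm:all} from the next lemma. The case $r=1$ of (\ref{eq:sup1}) is essentially~\cite[Lemmas 5.2 and 5.3]{btw}. The inequality (\ref{eq:sup2}) is needed in Section~\ref{sec:size}.

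\begin{lemma}\label{lem:sup}
There is a constant $C=C(q)\geq eq$ such that, for all $1\leq r\leq t\leq n/4$ and all non-empty $S\subseteq[q]^n$,
\begin{align}
|S|&\leq(Ct/r)^{r-1}H+(Ct/n)^rH\cdot\Delta(G[S]),\label{eq:sup1}\\
|S|&\leq C^tH+(q^n/v_{2t})\cdot\Delta(G[S]).\label{eq:sup2}
\end{align}
\end{lemma}

The proof uses two estimates. The first concerns intersections of balls; similar bounds appear in~\cite{btw,dmz}.

\begin{lemma}\label{lem:balls}
If $\dist(x,y)=i\geq1$ and $1\leq k\leq n$, then $|B(x,k)\cap B(y,k)|\leq(4k/n)^{\lceil i/2\rceil}V_k$.
\end{lemma}
\begin{proof}
Let $j:=\lceil i/2\rceil$. Among the $i$ positions where $x$ and $y$ disagree, every word differs from $x$ in at least $j$ or from $y$ in at least $j$. The proportion of a ball of radius $k$ that differs from the centre in $j$ prescribed positions is at most $(k/n)^j$. So the intersection has size at most $2\binom ij(k/n)^jV_k$, and $2\binom ij\leq2^i\leq4^j$.
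\end{proof}

The second concerns the distance distribution of a non-empty set $S\subseteq[q]^n$, namely
$$\delta_i:=\frac1{|S|}\big|\{(x,y)\in S^2:\dist(x,y)=i\}\big|.$$
We work in the framework of Delsarte~\cite{del}; part (ii) below is the usual proof of Hoffman's ratio bound.

\begin{lemma}\label{lem:kraw}
Let $1\leq r\leq n/2$ and $\rho:=3q\sqrt{rn}$. Then:
\begin{itemize}
\item[(i)] $i!\,\delta_i\leq(3\rho)^i\big(2\cdot9^r+(r/n)^r\delta_{2r}\big)$ for all $0\leq i\leq2r$;
\item[(ii)] $\delta_{2r}\geq v_{2r}|S|/q^n-(3\rho)^{2r}/(2r)!$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E_k$ be the $0$--$1$ matrix indexed by $[q]^n$ that records the pairs at distance $k$. Counting neighbours gives
$$E_1E_k=(k+1)E_{k+1}+k(q-2)E_k+(n-k+1)(q-1)E_{k-1}.$$
Hence $k!E_k=P_k(E_1)$, where $P_0=1$, $P_1=x$ and
$$P_{k+1}=(x-k(q-2))P_k-k(n-k+1)(q-1)P_{k-1}.$$
So $P_k$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal entries $j(q-2)$ for $0\leq j<k$ and off-diagonal entries $\sqrt{j(n-j+1)(q-1)}$ for $1\leq j<k$. For $k\leq2r$ its row sums are at most $k(q-2)+2\sqrt{kn(q-1)}\leq2q\sqrt{kn}\leq\rho$. Thus $P_k$ is monic and all of its roots lie in $[-\rho,\rho]$.

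We claim that for all real $x$ and all $0\leq i\leq2r$,
\begin{equation}\label{eq:poly}
P_{2r}(x)\geq-(3\rho)^{2r}\qquad\text{and}\qquad P_i(x)\leq(3\rho)^i\big(2\cdot9^r+\rho^{-2r}P_{2r}(x)\big).
\end{equation}
If $|x|\leq2\rho$ then $|P_k(x)|\leq(3\rho)^k$ for all $k\leq2r$, and both inequalities follow. If $|x|>2\rho$, put $y:=(|x|-\rho)/\rho>1$. Then $P_{2r}(x)\geq(\rho y)^{2r}$ and $P_i(x)\leq(3\rho y)^i\leq(3\rho)^iy^{2r}$, and again both follow.

The matrix $E_1$ is symmetric, so by (\ref{eq:poly}) the matrix
$$(3\rho)^i\big(2\cdot9^rE_0+\rho^{-2r}(2r)!\,E_{2r}\big)-i!\,E_i$$
is positive semidefinite. Evaluating it on the indicator vector $\mathbf 1_S$, and using $(2r)!\rho^{-2r}\leq(r/n)^r$, gives (i). Also, every eigenvalue of $E_{2r}$ is at least $-(3\rho)^{2r}/(2r)!$, and the constant vector has eigenvalue $v_{2r}$. Splitting $\mathbf 1_S$ into a constant vector and a vector orthogonal to it gives (ii).
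\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Let $C:=(18e^{18q})^2$, $\eta:=4t/n\leq1$ and $\Delta:=\Delta(G[S])$. Note that $\delta_0=1$ and $\delta_1+\dots+\delta_{2t}\leq\Delta$. By the Cauchy--Schwarz inequality,
$$\frac{(|S|V_t)^2}{q^n}\leq\sum_{z\in[q]^n}|S\cap B(z,t)|^2=\sum_{x,y\in S}|B(x,t)\cap B(y,t)|.$$
Dividing by $|S|V_t$ and applying Lemma~\ref{lem:balls}, we obtain
$$\frac{|S|}H\leq\sum_{i=0}^{2t}\eta^{\lceil i/2\rceil}\delta_i\leq\sum_{i=0}^{2r-2}\eta^{i/2}\delta_i+\eta^r\Delta.$$
This proves (\ref{eq:sup1}) for $r=1$, so let $r\geq2$. Since $3\rho\sqrt\eta=18qr\sqrt{t/r}$, Lemma~\ref{lem:kraw}(i) shows that the last sum is at most
$$\big(2\cdot9^r+(r/n)^r\Delta\big)\sum_{i=0}^{2r-2}\frac{(18qr)^i}{i!}\Big(\frac tr\Big)^{i/2}\leq\big(2\cdot9^r+(r/n)^r\Delta\big)e^{18qr}\Big(\frac tr\Big)^{r-1}.$$
As $2\cdot9^re^{18qr}\leq C^{r-1}$ and $e^{18qr}+4^r\leq C^r$, this gives (\ref{eq:sup1}).

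For (\ref{eq:sup2}), apply Lemma~\ref{lem:kraw}(ii) with $r=t$ and note that, by Fact~\ref{f:vol},
\[
\frac{q^n(3\rho)^{2t}}{(2t)!\,v_{2t}}\leq\frac{q^n(81q^2tn)^t}{(n/2)^{2t}}\leq(324eq^3)^tH\leq C^tH.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
From now on $C$ is the constant from Lemma~\ref{lem:sup}. The proofs in~\cite{btw,dmz} run the container algorithm in two stages. We use one stage for each scale.

\begin{lemma}\label{lem:stages}
If $1\leq r\leq t=o(n)$ then
$$\log N\leq A\log(1+H/A)+A(r-1)\log(Ct/r)+O\big((2Ct/n)^rH\log^2n\big).$$
\end{lemma}
\begin{proof}
For $r\leq j\leq t$ put $a_j:=(Ct/j)^{j-1}H$ and $b_j:=(Ct/n)^jH$, and put $a_{t+1}:=q^n$. For large $n$ we have $Ct/n\leq1/2$, and Fact~\ref{f:vol} gives $b_j\geq b_t=q^{n-o(n)}\geq1$ and $a_{j+1}/b_j\leq n^{2j}$.

Start with $S_{t+1}:=[q]^n$. For $j=t,t-1,\dots,r$, apply Lemma~\ref{lem:kw} to $G[S_{j+1}]$ with $\lambda=1$, $a=a_j$, $b=b_j$ and $M=a_{j+1}$. Its hypothesis holds by (\ref{eq:sup1}). We obtain $S_j\subseteq S_{j+1}$ with $|S_j|\leq a_j$ and
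$$\log Z_{G[S_{j+1}]}(1)\leq\log Z_{G[S_j]}(1)+O(j^2b_j\log^2n).$$
Since $b_{j+1}\leq b_j/2$, the error terms sum to $O(r^2b_r\log^2n)=O(2^rb_r\log^2n)$. Finally, Fact~\ref{f:zyk} gives $Z_{G[S_r]}(1)\leq(1+a_r/A)^A$, and $1+a_r/A\leq(Ct/r)^{r-1}(1+H/A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (i) is the case $r=1$ of Lemma~\ref{lem:stages}. For (ii) and (iii), set $h:=\log(1+H/A)\geq\log2$ and let $r$ be the least positive integer such that
\begin{equation}\label{eq:r}
(2Ct/n)^rH\log^3n\leq A.
\end{equation}
If $r=1$ then Lemma~\ref{lem:stages} gives $\log N\leq(1+o(1))Ah$. This covers the case $H/A\leq\sqrt n/\log^4n$, since then $t<10\sqrt n$ by Fact~\ref{f:elias}. So we may assume that $r\geq2$ and $h\geq\frac13\log n$. The minimality of $r$ now gives
\begin{equation}\label{eq:min}
(r-1)\log(n/t)\leq(1+o(1))h.
\end{equation}

Suppose first that $r\leq t$. Then Lemma~\ref{lem:stages} gives
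$$\log N\leq A\big(h+(r-1)\log(Ct/r)+o(1)\big).$$
We have $r\geq t^2/(100n)$. Indeed, this is trivial if $t\leq10\sqrt n$, and otherwise it follows from Fact~\ref{f:elias}, because $(n/t)^r\geq H/A$ by (\ref{eq:r}). Hence $\log(Ct/r)\leq(1+o(1))\log(n/t)$, and (\ref{eq:min}) yields $\log N\leq(2+o(1))Ah$. If $t=n^{o(1)}$ then $\log(Ct/r)=o(\log(n/t))$, and we obtain $\log N\leq(1+o(1))Ah$ instead.

Now suppose that $r>t$. By Fact~\ref{f:vol} and (\ref{eq:min}) we have $\log V_t\leq(1+o(1))h$. Applying Fact~\ref{f:zyk} to $G$ gives $\log N\leq A(h+\log V_t)\leq(2+o(1))Ah$. This case does not arise if $t=n^{o(1)}$: for a fixed prime $p\geq q$, Fact~\ref{f:bch} then gives
$$(2Ct/n)^tH/A\leq(2Cp^2t^2n^{-2/p})^t\leq n^{-1/p},$$
so (\ref{eq:r}) holds with $t$ in place of $r$.
\end{proof}

\section{Counting codes of a given size}\label{sec:size}
In this section a code means a $t$ error correcting code, and $N_m$ is the number of codes with exactly $m$ words. The corresponding problem for Sidon sets was studied with containers by Kohayakawa, Lee, R\"odl and Samotij~\cite{klrs}. Parisi and Zamponi~\cite{pz} treated codes of a given density by non-rigorous methods from statistical physics. Write
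$$g:=q^n/V_{2t}\qquad\text{and}\qquad\Lambda:=\log V_t,$$
so that $g$ is the Gilbert--Varshamov bound.

\begin{theorem}\label{thm:size}
Let $t=o(\sqrt{n/\log n})$, and suppose that the integer $1\leq m\leq H$ satisfies
\begin{equation}\label{eq:hyp}
t+\log(H/A)=o(\log(H/m)).
\end{equation}
Put $\xi:=\min\{1,m/(g\Lambda)\}$. Then
$$\log N_m\sim\psi:=m\log\frac Hm+\Big(\xi-\frac{\xi^2}2\Big)g\Lambda^2.$$
\end{theorem}

By Fact~\ref{f:bch}, for binary codes (\ref{eq:hyp}) holds whenever $t\log2t=o(\log(H/m))$. For fixed $t$ this covers every $m=o(A)$. For $t=n^{o(1)}$ it covers every $m\leq H/V_t^{\eps}$, where $\eps>0$ is any constant.

The formula exhibits a transition just above the Gilbert--Varshamov bound. If $m=o(g\Lambda)$ then $\psi\sim m\log(q^n/m)$, as if the words could be chosen freely from $[q]^n$. If $m/(g\Lambda)\to\infty$ then $\psi\sim m\log(H/m)$, as if they had to be chosen from a single perfect code.

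For the rest of the section we assume the hypotheses of Theorem~\ref{thm:size}. By Fact~\ref{f:vol},
$$\Lambda\sim t\log(n/t),\quad\log V_{2t}\sim2\Lambda,\quad v_{2t}\sim V_{2t},\quad t\Lambda=o(n),\quad g\to\infty.$$
Also $tm=o(\psi)$ and $\xi g\Lambda^2\leq2\psi$. We write $Z(\lambda):=Z_G(\lambda)$.

\subsection{The upper bound}
Apply Lemma~\ref{lem:kw} using (\ref{eq:sup2}), and note that $Z_{G[S]}(\lambda)\leq e^{\lambda|S|}$. This shows that, uniformly in $\lambda>0$,
\begin{equation}\label{eq:Z}
\log Z(\lambda)\leq2C^t\lambda H+(1+o(1))g(u+u^2/2),\qquad\text{where }u:=\log(1+\lambda V_{2t}).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:size}]
Take $\lambda:=C^{-t}(m/H)e^{-(1-\xi)\Lambda}$ and put $x:=m/g$. Then $2C^t\lambda H\leq2m$ and $u\leq\log(1+xe^{\xi\Lambda})\leq\xi\Lambda+\log(1+x)$. Using $\xi\Lambda\leq x$ and $\log(1+x)\leq\min\{x,\sqrt x\}$, we obtain
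$$g(u+u^2/2)\leq\tfrac12\xi^2g\Lambda^2+\xi\Lambda\sqrt{gm}+3m=\tfrac12\xi^2g\Lambda^2+o(\psi),$$
because $\xi\Lambda\sqrt{gm}\leq\sqrt{2\psi m}$. Moreover, $(1-\xi)m=(1-\xi)\xi g\Lambda$, so
$$m\log(1/\lambda)=m\log(H/m)+(\xi-\xi^2)g\Lambda^2+O(tm).$$
Since $N_m\leq\lambda^{-m}Z(\lambda)$, it follows from (\ref{eq:Z}) that $\log N_m\leq(1+o(1))\psi$.
\end{proof}

\subsection{The lower bound}
Our codes will have two parts. Up to about $g\Lambda$ words are spread at random over almost all of $[q]^n$, and the rest are taken from an optimal code inside a ball of small measure.

To count the first part we use the \emph{hard-core model} with fugacity $\lambda$, which chooses a code $I$ with probability $\lambda^{|I|}/Z(\lambda)$. The next proof adapts the occupancy argument of Davies, Jenssen, Perkins and Roberts~\cite{djpr}. It relies on the sparsity of the neighbourhoods in $G$, which was first exploited by Jiang and Vardy~\cite{jv}. Put $\lambda_z:=e^{z\Lambda}/V_{2t}$.

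\begin{lemma}\label{lem:gas}
For every fixed $0<z<1$ we have $\log Z(\lambda_z)=(z^2/2+o(1))g\Lambda^2$.
\end{lemma}
\begin{proof}
The upper bound follows from (\ref{eq:Z}), as $C^t\lambda_zH=C^te^{(z-1)\Lambda}g=o(g)$.

Let $I$ be drawn from the hard-core model with fugacity $\lambda:=\lambda_z$, and let $x:=\EE|I|/g$. We have $\frac d{dz}\log Z(\lambda_z)=xg\Lambda$ and $Z(\lambda_0)\geq1$. So by Fatou's lemma it suffices to show that $x\geq(z-o(1))\Lambda$ for each fixed $z\in(0,1)$. We may assume that $x\leq\Lambda$. By symmetry, each word lies in $I$ with probability $x/V_{2t}$.

Fix a word $w$ and let $\Sigma$ be the sphere of radius $2t$ about it. Let $Y$ be the set of words in $\Sigma$ with no neighbour in $I\setminus\Sigma$. Given $I\setminus\Sigma$, the set $I\cap\Sigma$ follows the hard-core model on $G[Y]$. By Lemma~\ref{lem:balls}, closed neighbourhoods in $G[\Sigma]$ have size at most $K:=(8t/n)^tV_{2t}$, and $\lambda K=e^{(z-1+o(1))\Lambda}=o(1)$. Hence each word of $Y$ lies in $I$ with conditional probability at least $\lambda(1+\lambda)^{-K}=(1-o(1))\lambda$. Therefore
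\begin{equation}\label{eq:Y}
\lambda\,\EE|Y|\leq(1+o(1))\,\EE|I\cap\Sigma|\leq(1+o(1))x.
\end{equation}
Let $\mathcal E$ be the event that $I\cap B(w,2t-1)=\emptyset$. It is determined by $I\setminus\Sigma$, and it fails with probability at most $xV_{2t-1}/V_{2t}\leq4t\Lambda/n=o(1)$. Using $Z_{G[Y]}(\lambda)\leq e^{\lambda|Y|}$ and Jensen's inequality,
$$\frac x{V_{2t}}=\PP(w\in I)=\lambda\,\PP\big(I\cap B(w,2t)=\emptyset\big)=\lambda\,\EE\Big[\frac{\mathbf 1_{\mathcal E}}{Z_{G[Y]}(\lambda)}\Big]\geq\lambda\,\PP(\mathcal E)\exp\Big(-\frac{\lambda\,\EE|Y|}{\PP(\mathcal E)}\Big).$$
Together with (\ref{eq:Y}) this gives $\Lambda\geq x\geq\frac12\exp(z\Lambda-(1+o(1))x)$. So $x\geq(z-o(1))\Lambda$, as required.
\end{proof}

\begin{lemma}\label{lem:avoid}
Fix $0<z<1$ and let $k:=\lfloor zg\Lambda\rfloor$. If $U\subseteq[q]^n$ has size $o(q^n)$, then at least $\exp\big((2z-z^2/2-o(1))g\Lambda^2\big)$ codes of size $k$ are disjoint from $U$.
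\end{lemma}
\begin{proof}
Fix $0<\eps<(1-z)/3$ and set $y:=z+2\eps$. Let $I$ be drawn from the hard-core model with fugacity $\lambda_y$. By Lemma~\ref{lem:gas},
$$\EE e^{\pm\eps\Lambda|I|}=Z(\lambda_{y\pm\eps})/Z(\lambda_y)=\exp\big((\pm\eps y+\eps^2/2+o(1))g\Lambda^2\big).$$
By Markov's inequality, $\big||I|-yg\Lambda\big|\leq\eps g\Lambda$ with probability $1-o(1)$. By Jensen's inequality, $\EE|I|=O(g\Lambda)$, and so $\EE|I\cap U|=o(g\Lambda)$ by symmetry. Thus with probability at least $1/2$ we have
$$|I|\leq(z+3\eps)g\Lambda\qquad\text{and}\qquad|I\setminus U|\geq k.$$
Since $\lambda_y<1$, the number of codes with these two properties is at least
$$\tfrac12Z(\lambda_y)\lambda_y^{-k}=\exp\big((y^2/2+(2-y)z+o(1))g\Lambda^2\big)\geq\exp\big((2z-z^2/2-o(1))g\Lambda^2\big).$$
Each of them contains a code of size $k$ that is disjoint from $U$. A given set of size $k$ lies in at most
$$\sum_{j\leq4\eps g\Lambda}\binom{q^n}j\leq V_{2t}^{4\eps g\Lambda}=\exp\big((8\eps+o(1))g\Lambda^2\big)$$
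of them. As $\eps$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}]
By passing to subsequences we may assume that $\xi$ tends to a limit $\xi_0$.

Suppose first that $\xi_0=0$. Fix $0<z<1$ and let $k:=\lfloor zg\Lambda\rfloor$, so that $k\geq m$ for large $n$. Deleting an entry from an ordered code leaves an ordered code. Hence the Loomis--Whitney inequality~\cite{lw} gives $(j!N_j)^{j-1}\leq((j-1)!N_{j-1})^j$; that is, $(j!N_j)^{1/j}$ is non-increasing. By Lemma~\ref{lem:avoid} with $U=\emptyset$,
$$\frac{\log(m!N_m)}m\geq\frac{\log(k!N_k)}k\geq\log g+(2-z/2-o(1))\Lambda=\log q^n-(z/2+o(1))\Lambda.$$
Here $m\Lambda=\xi g\Lambda^2\leq2\psi$ and $m\log(q^n/m)\geq\psi$. Thus $\log N_m\geq(1-z-o(1))\psi$, and we let $z\to0$.

Now suppose that $\xi_0>0$. Fix $0<z<\xi_0$ and let $k:=\lfloor zg\Lambda\rfloor$, so that $g\leq k<m$ for large $n$. Put $\omega:=\min\{\log(H/m),\log n\}$, which tends to infinity. Every sphere in $[q]^n$ has size $O(q^n/\sqrt n)$, so there is a ball $B$ with $q^n/\omega\leq|B|\leq2q^n/\omega$. Let $U$ be the concentric ball whose radius is larger by $2t$. As $t=o(\sqrt n)$, we have $|U|=o(q^n)$.

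Identify $[q]^n$ with $\mathbb Z_q^n$. By averaging, some translate of a code of size $A$ has at least $A/\omega$ words in $B$. By (\ref{eq:hyp}), $\log(A/(\omega m))\sim\log(H/m)$. So we can choose $m-k$ of these words in at least $(A/(\omega m))^{m-k}$ ways. Adding any code of size $k$ that is disjoint from $U$ produces a code of size $m$, and different choices produce different codes. By Lemma~\ref{lem:avoid},
$$\log N_m\geq(1-o(1))(m-k)\log(H/m)+(2z-z^2/2-o(1))g\Lambda^2.$$
Since $k\log(H/m)\leq k\log(H/g)=(z+o(1))g\Lambda^2$, this is at least
$$(1-o(1))\,m\log(H/m)+(z-z^2/2-o(1))g\Lambda^2.$$
Letting $z\to\xi_0$ completes the proof.
\end{proof}

\section{The Dong--Mani--Zhao conjecture and open questions}\label{sec:conj}
One would like to remove $H$ from Theorem~\ref{thm:all} altogether. This is the content of the following conjecture.

\begin{conj}[Dong, Mani and Zhao~{\cite[Conjecture 1.2]{dmz}}]\label{conj}
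For every fixed $c>0$ we have $N(n,d)=2^{O(A(n,d))}$ whenever $d<(1-1/q-c)n$.
\end{conj}

We show that it fails along every line $d=\lceil\delta n\rceil$, and also for some $d=o(n)$.

\begin{theorem}\label{thm:false}
Let $q\geq2$.
\begin{itemize}
\item[(i)] For all $\delta,\eps\in(0,1)$ there is a $c>0$ such that, for all $n$ outside a set of upper density at most $\eps$,
$$N(n,\lceil\delta n\rceil)\geq n^{cA(n,\lceil\delta n\rceil)}.$$
\item[(ii)] For all integers $n$ and $1\leq T\leq n/2$ there is an odd $d<2T$ such that
$$\log N(n,d)\geq\Big(\frac{2T}{eqn}\Big)^2A(n,d)\log n.$$
In particular, $\log N(n,d)/A(n,d)\to\infty$ if $T\sqrt{\log n}/n\to\infty$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof strategy:} We move each word of a code of distance $d+2$ by at most one step. This construction is due to Balogh, Treglown and Wagner~\cite[Section 5.1]{btw}, who applied it heuristically to a hypothetical perfect code. Our observation is that no information about $A(n,d)$ is needed, because averaging shows that $A(n,d+2)$ is usually comparable to $A(n,d)$. Balogh, Liu and Sharifzadeh~\cite{bls} similarly selected parameters at which an unknown extremal function behaves regularly, in order to prove an upper bound.

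\begin{proof}
Take a code of distance $d+2$ and size $A(n,d+2)$. The balls of radius one about its words are disjoint, and choosing one word from each gives a code of distance $d$. Hence
\begin{equation}\label{eq:shake}
N(n,d)\geq n^{A(n,d+2)}.
\end{equation}

For (i), put $f(n):=A(n,\lceil\delta n\rceil)$, $k:=\lceil2/\delta\rceil$ and $y_n:=\log\big(q^kf(n)/f(n+k)\big)$. Note that $\lceil\delta(n+k)\rceil\geq\lceil\delta n\rceil+2$. In any code of length $n+k$, at least a $q^{-k}$ proportion of the words share their last $k$ symbols. Deleting these symbols shows that
$$e^{-y_n}f(n)=q^{-k}f(n+k)\leq A(n,\lceil\delta n\rceil+2)\leq f(n).$$
In particular $y_n\geq0$. Since $1\leq f(n)\leq q^n$, telescoping gives $\sum_{n=1}^My_n\leq(M+k)k\log q$. So the set of $n$ with $y_n>\eps^{-1}k\log q$ has upper density at most $\eps$. For all other $n$, (\ref{eq:shake}) gives the result with $c:=q^{-k/\eps}$.

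For (ii), the Gilbert--Varshamov bound $A(n,2T+1)\geq q^n/V_{2T}$ and Fact~\ref{f:vol} give
$$\prod_{j=0}^{T-1}\frac{A(n,2j+1)}{A(n,2j+3)}=\frac{q^n}{A(n,2T+1)}\leq\Big(\frac{eqn}{2T}\Big)^{2T}.$$
One of the $T$ factors is therefore at most $(eqn/(2T))^2$. Apply (\ref{eq:shake}) with the corresponding $d=2j+1$.
\end{proof}

We have not settled Conjecture~\ref{conj} for $d=O(n/\sqrt{\log n})$. For binary codes with $d$ odd, Corollary~\ref{cor} falls short of it by a factor $O(d\log d)$ in the exponent. We also do not know whether the constant $2$ in Theorem~\ref{thm:all}(ii) can always be replaced by $1$. For linear $d$, Theorem~\ref{thm:false} and the trivial upper bound place $\log N(n,d)/A(n,d)$ between $\Omega(\log n)$ and $O(n)$ for most $n$. This suggests the following replacement for the conjecture.

\begin{question}
Fix $c>0$. Is $N(n,d)=n^{O(A(n,d))}$ whenever $d<(1-1/q-c)n$?
\end{question}

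\begin{thebibliography}{99}
\bibitem{bls} J. Balogh, H. Liu and M. Sharifzadeh, The number of subsets of integers with no $k$-term arithmetic progression, \emph{Int. Math. Res. Not.} (2017), 6168--6181.

\bibitem{btw} J. Balogh, A. Treglown and A. Z. Wagner, Applications of graph containers in the Boolean lattice, \emph{Random Structures Algorithms} 49 (2016), 845--872. arXiv:1602.05870.

\bibitem{djpr} E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{dmz} D. Dong, N. Mani and Y. Zhao, On the number of error correcting codes, \emph{Combin. Probab. Comput.} 32 (2023). arXiv:2205.12363.

\bibitem{jv} T. Jiang and A. Vardy, Asymptotic improvement of the Gilbert--Varshamov bound on the size of binary codes, \emph{IEEE Trans. Inform. Theory} 50 (2004), 1655--1664.

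\bibitem{kw} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{klrs} Y. Kohayakawa, S. J. Lee, V. R\"odl and W. Samotij, The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers, \emph{Random Structures Algorithms} 46 (2015), 1--25.

\bibitem{vl} J. H. van Lint, \emph{Introduction to Coding Theory}, 3rd edition, Springer, 1999.

\bibitem{lw} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{pz} G. Parisi and F. Zamponi, On the high density behavior of Hamming codes with fixed minimum distance, arXiv:cond-mat/0602661, 2006.

\bibitem{sam} W. Samotij, Counting independent sets in graphs, \emph{European J. Combin.} 48 (2015), 5--18.

\bibitem{sap} A. A. Sapozhenko, Systems of containers and enumeration problems, in \emph{Stochastic Algorithms: Foundations and Applications}, Lecture Notes in Comput. Sci. 3777, Springer, 2005, 1--13.

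\bibitem{yek} S. Yekhanin, Nonlinear fixed-distance codes via real lifts of moment configurations, arXiv:2610.19960, 2026.

\bibitem{zyk} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24(66) (1949), 163--188.
\end{thebibliography}

\end{document}
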